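\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}

\title[Entropy and the Witt construction]{Entropy and the Witt construction in characteristic one: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Connes' theorem that entropy provides the only positive coefficients for the Witt addition in characteristic one. The coefficients may take values in a partially ordered vector space, and no regularity is assumed. The proof consists of a telescoping sum, a division with remainder and one limit. We also recover the functor from perfect semi-rings to real Banach algebras, by showing that the deformed addition is the ordinary addition of functions.
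\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper simplifies the proofs of the two results on which the Witt construction of Connes \cite{Co} rests. The construction, which originates in his work with Consani \cite{CC}, replaces the idempotent addition $\vee$ of a perfect semi-ring by
\begin{equation}\label{deform}
x+_wy=\bigvee_{\alpha\in\Q\cap[0,1]}w(\alpha)\,x^\alpha y^{1-\alpha},\qquad w(0)=w(1)=1.
\end{equation}
Put $I=\Q\cap(0,1)$. On the coefficients, commutativity is expressed by the symmetry $w(1-\alpha)=w(\alpha)$, and associativity by
\begin{equation}\label{assoc}
w(\alpha)\,w(\beta)^\alpha=w(\alpha\beta)\,w\Big(\frac{\alpha(1-\beta)}{1-\alpha\beta}\Big)^{1-\alpha\beta},\qquad \alpha,\beta\in I.
\end{equation}
The main theorem \cite[Theorem 5.3]{Co} says that a symmetric solution $w\geq1$ has the form
\begin{equation}\label{entropy}
w(\alpha)=\rho^{S(\alpha)},\qquad S(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha).
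\end{equation}

The proof in \cite{Co} extends $w$ to any number of variables, proves that the extension is symmetric, and derives a grouping formula for arbitrary partitions. It then uses the prime factorization of a difference of two prime powers, and Diophantine approximation to make their ratio tend to $1$. For real values the subject is older. Dar\'oczy and K\'atai \cite{DK} showed that a nonnegative information function on $[0,1]$ agrees with Shannon's at rational points. Among later treatments of the real case, Marcolli and Thorngren \cite{MT} use continuity and concavity to reduce to Khinchin's theorem, while Sobieszek \cite{So} uses continuity, Mercer's theorem on sequences and a theorem of Erd\H os \cite{Er} on additive functions.

The proof in \S\ref{sectentropy} needs none of these tools. In additive notation, a telescoping sum expresses $w$ through a function $\ell$ on the positive integers with $\ell(mn)=\ell(m)+\ell(n)$. Positivity and the division of $N$ by $M$ then give
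\begin{equation}\label{key}
\ell(N)\geq\Big(1-\frac MN\Big)\ell(M),\qquad M\leq N.
\end{equation}
This inequality is effective when $M/N$ is small. We can therefore apply it to powers $m^j$ and $n^k$ which are far apart, and such powers can be written down explicitly. The symmetry of $w$ is not needed as a hypothesis, and positivity is needed only at the points $a/(a+1)$.

Several ingredients are classical. The passage from \eqref{assoc} to a homogeneous cocycle is a standard device \cite{JKT,AD,So}; we use it on the positive integers only, where the primitive is an explicit sum. The division is the one in Fekete's lemma on superadditive sequences, and the comparison of powers goes back to \cite[Appendix 2]{Sh}. Bennequin and Vigneaux \cite{BV} proved that symmetry is automatic for a variant of \eqref{assoc}. Our contribution is the direct route through \eqref{key}. We know \cite{DK} only through the survey \cite{GM}, so we claim no priority for the inequality itself in the real case.

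In \S\S\ref{sectchar}--\ref{sectwitt}, which are independent of \S\ref{sectentropy}, we prove the second result of \cite{Co}: the coefficients \eqref{entropy} yield a functor to real Banach algebras. We use the characters of the semi-ring as one uses ghost components for Witt vectors. They turn $+_w$ into the pointwise sum, so no separate argument is required for associativity, for $1\neq0$, or for the non-vanishing of the norm. The model is \cite[Example 6.12]{Co}. The representation by characters is due in this setting to Leichtnam \cite{Le}, who classified Banach perfect semi-fields, identified the spectrum of their Witt algebra, and also treated semi-rings. We prove the one lemma we need by combining the smoothing of semi-norms in \cite[\S1.3.2]{BGR} with the minimality argument in \cite[\S1.2]{Be}. This uses Zorn's lemma, which enters the construction in \cite{Co} only with the Gelfand spectrum.

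\section{Entropy from the associativity equation}\label{sectentropy}

Let $G$ be a uniquely divisible abelian group, let $w:I\to G$ be a map, and let $\N=\{1,2,\ldots\}$. We state the two theorems multiplicatively, as in \cite{Co}. Elsewhere in this section we write $G$ additively, so that $x^t$ becomes $tx$.

\subsection{Solutions in a divisible group}

For $a,b\in\N$ put
\[
K(a,b)=(a+b)\,w\Big(\frac a{a+b}\Big).
\]
Every pair in $I^2$ can be written as $\alpha=\frac{a+b}{a+b+c}$, $\beta=\frac a{a+b}$ with $a,b,c\in\N$. After multiplication by $a+b+c$, equation \eqref{assoc} is thus equivalent to
\begin{equation}\label{cocycle}
K(a+b,c)+K(a,b)=K(a,b+c)+K(b,c),\qquad a,b,c\in\N.
\end{equation}

\begin{lem}\label{primitive}
The map $w$ satisfies \eqref{assoc} if and only if
\begin{equation}\label{cobound}
K(a,b)=F(a+b)-F(a)-F(b),\qquad F(n)=n\,\ell(n),
\end{equation}
for some $\ell:\N\to G$ such that $\ell(mn)=\ell(m)+\ell(n)$ for all $m,n$.
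\end{lem}

\begin{proof}
Clearly \eqref{cobound} implies \eqref{cocycle}. Conversely, assume \eqref{cocycle} and put
\[
F(n)=\sum_{i=1}^{n-1}K(i,1).
\]
Then $F(1)=0$ and the first equality in \eqref{cobound} holds for $b=1$. It follows for all $b$ by induction, because \eqref{cocycle} with $c=1$ reads
\[
K(a,b+1)-K(a,b)=\big(F(a+b+1)-F(a+b)\big)-\big(F(b+1)-F(b)\big).
\]
The identity $K(ma,mb)=mK(a,b)$ now says that $n\mapsto F(mn)-mF(n)$ preserves sums. Its value at $1$ is $F(m)$, so $F(mn)-mF(n)=nF(m)$. Divide by $mn$ and put $\ell(n)=F(n)/n$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.2]{Co}}]\label{general}
The solutions of \eqref{assoc} are exactly the maps
\[
w(\alpha)=\chi(\alpha)^\alpha\chi(1-\alpha)^{1-\alpha},
\]
where $\chi:\Q_+^\times\to G$ is a homomorphism. In particular they are all symmetric.
\end{thm}

\begin{proof}
The functions $\ell$ of Lemma \ref{primitive} correspond bijectively to the homomorphisms $\chi$ by $\chi(a/b)=\ell(b)-\ell(a)$. For $\alpha=a/(a+b)$, equation \eqref{cobound} divided by $a+b$ is
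\begin{equation}\label{wl}
w(\alpha)=\ell(a+b)-\alpha\,\ell(a)-(1-\alpha)\,\ell(b),
\end{equation}
and the right side equals $\alpha\chi(\alpha)+(1-\alpha)\chi(1-\alpha)$.
\end{proof}

\subsection{Solutions in an ordered vector space}

We now take $G$ to be a partially ordered real vector space with the closedness property assumed in \cite{Co}: for $x,y\in G$ and real numbers $t_j\to t$,
\begin{equation}\label{closed}
t_jx\geq y\ \text{ for all } j\quad\Longrightarrow\quad tx\geq y.
\end{equation}
Changing the signs of $x$ and $y$ gives the same property for $\leq$.

\begin{thm}[{\cite[Theorem 5.3]{Co}}]\label{main}
If $w:I\to G$ satisfies \eqref{assoc} and $w\geq1$, then there is $\rho\geq1$ in $G$ with $w(\alpha)=\rho^{S(\alpha)}$ for all $\alpha\in I$. It suffices to assume $w\geq1$ at the points $a/(a+1)$, $a\in\N$.
\end{thm}

\begin{proof}
Take $F$ and $\ell$ from Lemma \ref{primitive}. Since $F(1)=0$ and $F(a+1)-F(a)=K(a,1)\geq0$, the function $F$ is nondecreasing and $\ell\geq0$. For $M\leq N$ and $q=\lfloor N/M\rfloor$ we get
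\[
N\ell(N)=F(N)\geq F(qM)=qM\big(\ell(q)+\ell(M)\big)\geq(N-M)\,\ell(M),
\]
which is \eqref{key}.

Fix $m,n\geq2$. For $j\in\N$ let $k=\lceil j\log m/\log n+\sqrt j\,\rceil$, so that $m^j/n^k\leq n^{-\sqrt j}$. Taking $M=m^j$ and $N=n^k$ in \eqref{key} gives
\[
\ell(n)\geq\Big(1-\frac{m^j}{n^k}\Big)\frac jk\;\ell(m).
\]
As $j\to\infty$ the coefficient tends to $\log n/\log m$. Hence $\ell(n)/\log n\geq\ell(m)/\log m$ by \eqref{closed}, and equality holds because $m$ and $n$ are arbitrary. Let $\rho\geq0$ be the common value. Substituting $\ell(n)=(\log n)\rho$, which also holds for $n=1$, in \eqref{wl} gives $w(\alpha)=S(\alpha)\rho$.
\end{proof}

\section{Characters in characteristic one}\label{sectchar}

From now on $R$ is a commutative semi-ring whose addition $\vee$ is idempotent. We assume that nonzero factors can be cancelled, and that $R$ is perfect, meaning that each map $x\mapsto x^n$, $n\in\N$, is onto. Write $x\leq y$ when $x\vee y=y$. This partial order is compatible with multiplication, has least element $0$, and has $x\vee y$ as the least upper bound of $x$ and $y$. We fix an invertible element $\rho>1$ of $R$.

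\subsection{Rational powers}

The following fact is standard (cf.\ \cite[Lemma 4.3]{Co}).

\begin{lem}\label{frob}
If $x^n\leq y^n$ for some $n\in\N$, then $x\leq y$.
\end{lem}

\begin{proof}
In the expansion of $(x\vee y)^n$ the term $x^n$ is absorbed by $y^n$. Thus $(x\vee y)^n=y(x\vee y)^{n-1}$. Either $x\vee y=0$, and then $x=0$, or cancellation gives $x\vee y=y$.
\end{proof}

So $x\mapsto x^n$ is a multiplicative order isomorphism, hence an automorphism of $R$. This defines $x^t$ for rational $t>0$, and a strictly increasing homomorphism $t\mapsto\rho^t$ on $\Q$. The set
\[
A=\{x\in R\mid \rho^{-n}\leq x\leq\rho^n\text{ for some }n\in\N\}
\]
does not contain $0$ and is stable under $\vee$, products and positive rational powers. It embeds in its group of fractions $\Gamma$, to which $\vee$ and the order extend by $(x/z)\vee(y/z)=(x\vee y)/z$. Every element of $\Gamma$ lies between two powers of $\rho$. Clearing denominators shows that Lemma \ref{frob} holds in $\Gamma$.

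\subsection{Existence of characters}

Call $p:\Gamma\to(0,\infty)$ a \emph{gauge} if, for $g,h\in\Gamma$ and $k\in\N$,
\begin{equation}\label{gauge}
p(g\vee h)=\max(p(g),p(h)),\qquad p(gh)\leq p(g)p(h),\qquad p(g^k)=p(g)^k.
\end{equation}
Then $p(1)=1$ and $p(g)\geq1/p(g^{-1})$. By the preceding paragraph,
\[
\nu(g)=\inf\{e^t\mid t\in\Q,\ g\leq\rho^t\}
\]
is a gauge with $\nu(\rho^t)=e^t$. A \emph{character} is a multiplicative gauge $\varphi$ with $\varphi(\rho)=e$. Let $X$ be the set of characters.

\begin{lem}\label{characters}
For every $u\in\Gamma$ one has $\nu(u)=\max_{\varphi\in X}\varphi(u)$. In particular $X\neq\emptyset$.
\end{lem}

\begin{proof}
A character is monotone and sends $\rho^t$ to $e^t$, so it is at most $\nu$. We must find one which attains the bound at $u$.

For a gauge $p$ and $v\in\Gamma$, put
\[
p_v(g)=\lim_{n\to\infty}\frac{p(gv^n)}{p(v)^n}.
\]
The sequence is nonincreasing for $n\geq0$. It is at least $1/p(g^{-1})$, since $p(v)^n\leq p(gv^n)p(g^{-1})$. The first property in \eqref{gauge} passes to the limit. So do the other two, because $p(ghv^{2n})\leq p(gv^n)p(hv^n)$ and $p(g^kv^{kn})=p(gv^n)^k$. Hence $p_v$ is a gauge, and
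\begin{equation}\label{smooth}
p_v\leq p,\qquad p_v(gv)=p_v(g)\,p(v).
\end{equation}

Consider the gauges $p\leq\nu_u$. They satisfy $p(g)\geq1/\nu(g^{-1})>0$, so the infimum of a chain of them, being its pointwise limit, is again a gauge. By Zorn's lemma there is a minimal one, $\varphi$. Minimality gives $\varphi_v=\varphi$ for all $v$, so $\varphi$ is multiplicative by \eqref{smooth}. From $\varphi(\rho^{\pm1})\leq\nu(\rho^{\pm1})=e^{\pm1}$ we get $\varphi\in X$. Finally $\varphi(u^{-1})\leq\nu_u(u^{-1})=1/\nu(u)$ by \eqref{smooth}, that is, $\varphi(u)\geq\nu(u)$.
\end{proof}

\section{The Witt construction as an algebra of functions}\label{sectwitt}

We use the definitions of \cite[\S6]{Co}. That they make sense is part of what we prove.

\subsection{The completion and its addition}

The $\rho$-adic pseudo-metric on $A$ is
\[
d(x,y)=\inf\{t\in\Q_{>0}\mid x\leq\rho^ty,\ y\leq\rho^tx\}.
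\]
Let $\bar R_\rho$ be the separated completion of $A$, with $0$ adjoined. The operation $\vee$, the product and the powers are extended by continuity, the powers also to real exponents. For $x,y\in\bar R_\rho$ one sets
\begin{equation}\label{sum}
x+_wy=\lim_{n\to\infty}\ \bigvee_{\alpha\in\{0,\frac1n,\ldots,1\}}\rho^{S(\alpha)}x^\alpha y^{1-\alpha},
\end{equation}
where the terms for $\alpha=0$ and $\alpha=1$ are $y$ and $x$. One also sets
\[
\|x\|=\inf\{\lambda>0\mid x\leq\rho^{\log\lambda}\}.
\]

Let $B(X)$ be the algebra of bounded real functions on $X$, with the norm $\|\cdot\|_\infty$. For $x\in A$ put $\hat x(\varphi)=\varphi(x)$. Then $\log\hat x\in B(X)$.

\begin{prop}\label{ghost}
These operations are well defined, and \eqref{sum} is the least upper bound \eqref{deform} for $w=\rho^S$. The map $x\mapsto\hat x$ induces a bijection of $\bar R_\rho$ onto a subset $C\subset B(X)$. Under this bijection:

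$(1)$ $\vee$, products and powers become the pointwise maximum, products and powers;

$(2)$ $\rho^t$ becomes the constant $e^t$ for all $t\in\R$, and $\|\cdot\|$ becomes $\|\cdot\|_\infty$;

$(3)$ $+_w$ becomes the pointwise sum.
\end{prop}

\begin{proof}
By Lemma \ref{characters},
\[
d(x,y)=\log\max\big(\nu(x/y),\nu(y/x)\big)=\|\log\hat x-\log\hat y\|_\infty.
\]
The separated completion of $A$ is therefore the closure $L$ of $\{\log\hat x\mid x\in A\}$ in $B(X)$. On logarithms, the operations in $(1)$ are the maximum, the sum, and multiplication by positive scalars. These are continuous on $B(X)$, so they preserve $L$, real scalars included. Also $L$ contains every real constant $t$, as the image of $\rho^t$. With $C=\exp(L)\cup\{0\}$ we obtain $(1)$ and $(2)$.

For $a,b>0$ and $0<\alpha<1$, the inequality of arithmetic and geometric means gives
\[
e^{S(\alpha)}a^\alpha b^{1-\alpha}=\Big(\frac a\alpha\Big)^\alpha\Big(\frac b{1-\alpha}\Big)^{1-\alpha}\leq a+b,
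\]
with equality at $\alpha=a/(a+b)$. Hence, for $u,v\in L$, the functions
\[
S(\alpha)+\alpha u+(1-\alpha)v\in L,\qquad\alpha\in[0,1],
\]
have pointwise maximum $\log(e^u+e^v)$. As elements of $B(X)$ they depend uniformly continuously on $\alpha$. Their maximum over $\{0,\frac1n,\ldots,1\}$ therefore converges uniformly to $\log(e^u+e^v)$, which thus lies in $L$ and is their supremum over rational $\alpha$. This proves the remaining claims for $x,y\neq0$. If $x$ or $y$ is $0$, the sequence in \eqref{sum} is constant and equal to the other element.
\end{proof}

\subsection{The functor to Banach algebras}

Let $W(R,\rho)$ be the ring of formal differences (the Grothendieck ring) of $(\bar R_\rho,+_w,\cdot)$. Let $\overline W(R,\rho)$ be its completion for
\[
\|f\|_1=\inf\{\|x\|+\|y\|\mid x,y\in\bar R_\rho,\ f=x-y\}.
\]

\begin{thm}[{\cite[Theorems 6.11 and 6.15]{Co}}]\label{banach}
$(1)$ $(\bar R_\rho,+_w,\cdot)$ is a semi-ring, and $W(R,\rho)$ is a nonzero $\R$-algebra in which the scalar $\lambda>0$ is $\rho^{\log\lambda}$.

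$(2)$ $\overline W(R,\rho)$ is a real Banach algebra with unit of norm $1$. Its complexification has nonempty Gelfand spectrum, and every point of this spectrum takes the value $e$ at $\rho$.

$(3)$ Both algebras are functorial in the pair $(R,\rho)$.
\end{thm}

\begin{proof}
$(1)$ By Proposition \ref{ghost}, $(\bar R_\rho,+_w,\cdot)$ is the sub-semi-ring $C$ of $B(X)$, and $\rho^{\log\lambda}$ is the constant $\lambda$. Addition of functions is cancellative, so $W(R,\rho)$ is the unital subalgebra $C-C$ of $B(X)$. It is nonzero since $X\neq\emptyset$.

$(2)$ Since $C$ is a convex cone, $\|\cdot\|_1$ is a semi-norm. It is submultiplicative because $(x-y)(x'-y')=(xx'+yy')-(xy'+yx')$. Moreover $\|f\|_1\geq\|f\|_\infty$, so it is a norm and $\|1\|_1=1$. By the same inequality, evaluation at a point of $X$ extends to the completion, and then to its complexification. This gives a point of the spectrum. The last assertion follows from $\rho=e\cdot1$.

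$(3)$ A homomorphism $h:R\to R'$ with $h(\rho)=\rho'$ maps $A$ to $A'$ and induces a map $\Gamma\to\Gamma'$. Composition with it gives a map $X'\to X$. The pull-back $B(X)\to B(X')$ is a contractive unital homomorphism sending $\log\hat x$ to $\log\widehat{h(x)}$. It therefore maps $L$ into $L'$ and $C$ into $C'$. Its restriction $W(R,\rho)\to W(R',\rho')$ is contractive for $\|\cdot\|_1$ and extends to the completions. Each step respects identities and composition.
\end{proof}

\end{document}
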